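# Eliminating Negation from Inductive Definitions with One Extra Argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recursive queries with negation are commonly read either as least or as inflationary fixed points. On finite structures the two readings have the same expressive power, and negation can be removed from both. The classical translations, however, double the arity of the recursively defined relations. In this paper we determine the arity that is really needed. We show that every formula of $k$-ary inflationary fixed-point logic is equivalent, on finite structures, to a formula of $(k+1)$-ary least fixed-point logic in which only input atoms are negated. No order on the structure is assumed, and the bound does not depend on how operators and negations are nested. The translation extracts clocks from the stages that an induction has already produced, and uses them to rerun the induction further. We also show that arity $k+1$ is necessary for every $k$, even if the target formula may use negation freely. Finally, when fixed-point operators may not take first-order parameters, the classical bound $2k$ is optimal.

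## 1 Introduction

Two theorems govern negation in recursive queries over finite structures. Immerman (1986) showed that the complement of a positive induction is again definable by a positive induction. Gurevich and Shelah (1986) showed that the same holds for inflationary inductions, whose rules may negate the relation being defined. Kreutzer (2004) extended the equivalence of least and inflationary fixed-point logic to infinite structures. These results rest on stage comparison (Moschovakis 1974): to analyse an induction on $k$-tuples, one defines by induction the $2k$-ary relation "$\bar u$ is derived before $\bar x$".

Arity is a basic resource of a recursive query, since it bounds the size of the tables to be stored. Answering a question of Chandra and Harel (1982), Grohe (1996) proved that each additional argument increases expressive power. This raises the question of how many additional arguments the removal of negation costs. Let $f(k)$ be the least arity at which least fixed-point logic expresses all of $k$-ary inflationary fixed-point logic on finite structures. The results above give $k\le f(k)\le 2k$, and $f(1)=2$ because monadic inflationary inductions define non-regular languages (Dawar et al. 2004). To our knowledge, $f(k)$ has not been determined for any $k\ge2$, and no upper bound below $2k$ was known.

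We prove that $f(k)=k+1$. Specifically:

- We translate $k$-ary inflationary fixed-point logic, with simultaneous and nested operators, into $(k+1)$-ary least fixed-point logic with negation on input atoms only (Theorem 3.4).
- We give a $k$-ary inflationary sentence that is equivalent to no $k$-ary least fixed-point sentence, whatever its nesting, negations and parameters (Theorem 4.3). The two arity hierarchies therefore interleave strictly.
- We show that the saving depends on parameters. Without them, arity $2k-1$ does not suffice (Theorem 4.4).

## 2 Preliminaries

### 2.1 Terminology and assumptions

Structures are finite, nonempty and relational, and need not be ordered. The universe is written $A$, and $k\ge1$ is fixed.

A formula $\psi(X,\bar x)$, where $X$ has arity $|\bar x|$, defines an operator on relations. If $X$ occurs only positively, $[\mathrm{lfp}_{X,\bar x}\,\psi]$ denotes its least fixed point. For arbitrary $\psi$, $[\mathrm{ifp}_{X,\bar x}\,\psi]$ denotes the limit of $R^0=\emptyset$, $R^{t+1}=R^t\cup\psi(R^t)$. Free first-order variables of $\psi$ outside $\bar x$ are the *parameters* of the operator. Operators may be nested, and $\psi$ may contain other free relation variables.

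We use four extensions of first-order logic.

- $\mathrm{LFP}^k$ has lfp operators of arity at most $k$.
- $\mathrm{IFP}^k$ has ifp operators of arity at most $k$.
- $\mathrm{sIFP}^k$ allows simultaneous inflationary inductions on finitely many relations of arity at most $k$.
- $\mathrm{posLFP}^k$ is the fragment of $\mathrm{LFP}^k$ in which only equalities and atoms of the vocabulary are negated. Both quantifiers are allowed.

Inclusions between logics refer to equivalence on all finite structures. Clearly $\mathrm{posLFP}^k\subseteq\mathrm{LFP}^k\subseteq\mathrm{IFP}^k\subseteq\mathrm{sIFP}^k$.

We use the principle of Bekić (1984). In the least solution of a positive system $X\leftarrow\varphi(X,Y)$, $Y\leftarrow\psi(X,Y)$, the first component is $\mathrm{lfp}_X\,\varphi(X,\mathrm{lfp}_Y\,\psi(X,Y))$, and similarly for larger systems. Thus simultaneous positive inductions can be written as nested ones without new negations, new parameters or larger arity.

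### 2.2 Dual definitions

A query may take elements, and relations of any arity, as additional inputs. An operator $G$ is identified with the query "$\bar x\in G(X)$".

**Definition 2.1 (Dual Definition).** A *dual definition* of a query $Q$ is a pair $Q^+,Q^-$ of $\mathrm{posLFP}^{k+1}$ formulas, in which each additional input relation $X$ is represented by two relation variables $X^+,X^-$. Whenever each $X^+$ is $X$ and each $X^-$ is its complement, $Q^+$ must define $Q$ and $Q^-$ its complement. A query with a dual definition is *dual-definable*. □

Pairing each relation with a positively defined complement is a standard device. In logic programming it appears as the dual program transformation (Alferes et al. 2004). There, recursion through the complementary predicates is resolved by a greatest fixed point. Here both halves must use least fixed points.

Dual-definable queries are closed under first-order operations: negation swaps the two halves, and the other cases follow De Morgan's laws. They are also closed under substitution of one query for an input relation of another. The free variables of the substituted formulas become parameters, so no operator grows in arity. For a pair of formulas $c=(c^+,c^-)$, we write $Q^+(c)$ and $Q^-(c)$ for the result of this substitution.

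## 3 Eliminating Negation by Means of Clocks

Throughout this section, $F$ is a dual-definable operator on $k$-ary relations with $X\subseteq F(X)$. Its other inputs are suppressed. Let $R^t=F^t(\emptyset)$, and let $T$ be least with $R^{T+1}=R^T$. The *stage* $s(\bar x)$ is the least $t$ with $\bar x\in R^t$, or $T+1$ if there is none. Hence
$$R^{s(\bar x)-1}=\{\bar u: s(\bar u)<s(\bar x)\}.$$

We first introduce the method informally. A statement "$\bar x$ has not been derived yet" can be made positive by attaching a time stamp to it. Stage comparison uses a $k$-tuple as the stamp. We use a single element, and obtain long runs by nesting loops.

**Example 3.1.** Let $k=2$ and $A=\{1,\dots,n\}$ with $n\ge2$. Suppose pairs are derived one at a time in lexicographic order. For fixed $x$, the stages of the pairs $(x,y)$ order the elements $y$. Two nested loops over this order perform all $n^2$ steps, and each loop needs only one element as its stamp.

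Suppose instead that all pairs $(x,y)$ with $x\ne y$ have stage 1, and that $(x,x)$ has stage $x+1$. Now each $x$ sees only two stages. However, the *second* stage seen by $x$ orders the elements $x$, so a long order on elements is again available. □

We now formalize these orders.

**Definition 3.1 (Clock).** A *clock* is a possibly empty binary relation $C$ that is a total preorder on its field. Its *length* $|C|$ is its number of equivalence classes. Relations that are not clocks are given length 0. □

**Lemma 3.1.** *If $G$ is a dual-definable operator on $k$-ary relations, then $(C,X)\mapsto G^{(|C|+1)^k}(X)$ is dual-definable. So is the query $\mathrm{Same}(C,C')$, which states that $|C|=|C'|$.*

**Lemma 3.2.** *There are dual-definable queries $\mathrm{Lt}(C;\bar u,\bar x)$ and $\mathrm{Ge}(C;\bar u,\bar x)$ that imply $s(\bar u)<s(\bar x)$ and $s(\bar u)\ge s(\bar x)$, respectively. One of them holds whenever $s(\bar x)-1\le(|C|+1)^k$.*

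The next definition shows how the induction supplies its own clocks.

**Definition 3.2 (Address).** For $i=k,k-1,\dots,1$, define an equivalence relation $\sim_i$ and a function $\ell_i$ on $A^k$ by
$$\bar u\sim_i\bar x\iff u_j=x_j\text{ for all }j<i\ \text{ and }\ \ell_j(\bar u)=\ell_j(\bar x)\text{ for all }j>i,$$
$$\ell_i(\bar x)=\bigl|\{s(\bar u):\bar u\sim_i\bar x,\ s(\bar u)<s(\bar x)\}\bigr|.$$
The *address* of $\bar x$ is $(\ell_1(\bar x),\dots,\ell_k(\bar x))$. □

**Lemma 3.3.**

1. *If $\bar u\sim_i\bar x$ and $u_i=x_i$, then $s(\bar u)=s(\bar x)$.*
2. *For $1\le t\le T$ there are $i$ and $\bar z$ with $s(\bar z)\le t\le(\ell_i(\bar z)+1)^k$.*

By part 1, all tuples $\bar u\sim_i\bar x$ with $u_i=y$ have the same stage. Call it $\tau_{i,\bar x}(y)$, with value $\infty$ if there is no such tuple. This function depends only on the $\sim_i$-class of $\bar x$. Put
$$C_i(\bar x)=\{(y,z):\tau_{i,\bar x}(y)\le\tau_{i,\bar x}(z)<s(\bar x)\},\qquad D_i=\{(\bar x,y):\tau_{i,\bar x}(y)<s(\bar x)\}.$$
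Then $C_i(\bar x)$ is a clock of length $\ell_i(\bar x)$, and the table $D_i$ has arity $k+1$.

The translation builds the tables $D_i$ and their complements by one positive induction. Once they are complete for the tuples of stage at most $t$, the clocks of those tuples can be read from them. By Lemmas 3.2 and 3.3, one of these clocks is long enough to compare every tuple with those of stage $t+1$. This allows the tables to be extended to stage $t+1$.

**Theorem 3.4.** *On finite structures, $\mathrm{sIFP}^k\subseteq\mathrm{posLFP}^{k+1}$. The translation is effective.*

*Proof.* See Appendix A.1, which also proves the three lemmas. □

## 4 Lower Bounds on Arity

Both lower bounds use random structures in which information is attached to $k$-element sets, and is invisible on smaller ones.

**Definition 4.1 (Labelled Structure).** Fix *rows* $1,\dots,L$ and a word $w_1\cdots w_T$ over the rows in which every row occurs. The positions $1,\dots,T$ are called *labels*, and $w_t$ is the row of label $t$. A *labelled structure* consists of:

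1. a finite set of elements, each assigned to a row;
2. for each *vertex* $v$, meaning a set of $k$ elements of one row, a label $\lambda(v)$ of that row;
3. a loop-free directed graph on the vertices that contains $(u,v)$ whenever $\lambda(v)=\lambda(u)+1$.

It is *$m$-saturated* if every labelled one-element extension of an induced substructure with fewer than $m$ elements is realized in it. □

**Lemma 4.1.** *For every such word and every $m$ there is an $m$-saturated labelled structure.*

Let $K_t$ be the set of tuples enumerating a vertex with label $t$. Formulas see only two relations: $I=K_1$, and the $2k$-ary relation $E$ that holds of enumerations of the two ends of an edge. The other labels can be recovered inflationarily.

**Lemma 4.2.** *There is one $\mathrm{sIFP}^k$ formula that defines $K_T$ in all $2k$-saturated labelled structures.*

Intuitively, $K_{t+1}$ can be found from $K_t$, and an inflationary induction can hold $K_t$ as the difference of two relations. A monotone induction accumulates labels, and a union of many labels reveals nothing new. A parameter does help it to separate the labels in that parameter's row. We therefore choose a word with long stretches avoiding any given small set of rows.

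**Theorem 4.3.** *Some $\mathrm{IFP}^k$ sentence, whose operators have first-order bodies and no parameters, is equivalent on finite structures to no $\mathrm{LFP}^k$ sentence.*

The translation of Section 3 relies on parameters to pass clocks and time stamps to inner loops. This cannot be avoided.

**Theorem 4.4.** *Some $\mathrm{IFP}^k$ sentence, whose operators have first-order bodies and no parameters, is equivalent on finite structures to no $\mathrm{LFP}^{2k-1}$ sentence whose operators have no parameters.*

*Proof.* Appendix A.2 proves both theorems and both lemmas. □

For sentences of this form, stage comparison gives a parameter-free translation of arity $2k$ (Gurevich and Shelah 1986; see also Libkin 2004, Chapter 10). Theorem 4.4 is therefore tight.

## 5 Discussion

### 5.1 Consequences

Theorems 3.4 and 4.3 give $f(k)=k+1$. Grohe (1996) proved that, for $k\ge2$, some property of finite graphs is definable in $k$-ary transitive closure logic but not in $(k-1)$-ary partial fixed-point logic. The former is contained in $\mathrm{LFP}^k$, and the latter contains $\mathrm{IFP}^{k-1}$. Hence, on finite structures,
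$$\mathrm{LFP}^1\subsetneq\mathrm{IFP}^1\subsetneq\mathrm{LFP}^2\subsetneq\mathrm{IFP}^2\subsetneq\mathrm{LFP}^3\subsetneq\cdots$$

Theorem 3.4 also applies to the well-founded semantics. Consider a function-free normal program whose derived predicates have arity at most $k$. Its alternating fixpoint (Van Gelder 1993) is a nested induction on $k$-ary relations. Its true, false and undefined atoms are therefore each definable in $\mathrm{posLFP}^{k+1}$, uniformly in the database.

### 5.2 Comparisons with earlier results

Theorem 3.4 improves the arity obtained from stage comparison for every $k\ge2$. For $k=1$, our table $D_1$ is the stage comparison relation itself. The price is deeper nesting, which is a separate resource at bounded arity (Kubierschky 2000).

Dublish and Maheshwari (1989) state that $k$-ary inflationary fixed points are more expressive than $k$-ary least fixed points, in their hierarchies of $k$-ary queries. We rely on the abstract of that paper, and claim no priority for the separation in its setting. Theorem 4.3 concerns sentences of the full logics, with arbitrary nesting and parameters, and Theorems 3.4 and 4.4 show that these conventions affect the answer.

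The ideas of hiding information from $(k-1)$-tuples, and of working in rows that parameters do not touch, come from Grohe (1996). His separation also holds against partial fixed points, so it cannot distinguish least from inflationary ones. Our argument instead uses the monotonicity of the stages. Lemma 4.1 is the usual argument for extension axioms (Fagin 1976), and the proof of Theorem 4.4 ends with a decomposition in the style of Feferman and Vaught (1959).

Three questions remain. We do not know whether Theorem 3.4 extends to infinite structures. Our lower bounds use relations of arity $2k$, and we have not obtained them on graphs. Finally, we have shown $\mathrm{LFP}^k\subseteq\mathrm{posLFP}^{k+1}$, but have not decided whether this particular inclusion needs the extra argument.

## Appendix: Proofs of Theorems

### A.1 Proofs for Section 3

Relations of arity below $k$ are padded with dummy arguments where necessary.

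**Proof of Lemma 3.1.** Being a clock is first-order, so we may replace non-clocks by $\emptyset$. Let $Y_1,\dots,Y_n$ be the classes of $C$ in order. Let $\mathrm{first}(y)$ state that $y\in Y_1$, and let $\mathrm{next}(y',y)$ state that $y'$ and $y$ lie in consecutive classes. Both are first-order in $C$, hence positive in $C^+,C^-$. Consider the two $(k+1)$-ary rules
$$S^\pm(\bar x,y)\leftarrow\bigl(\mathrm{first}(y)\wedge G^\pm(X^+,X^-;\bar x)\bigr)\vee\exists y'\bigl(\mathrm{next}(y',y)\wedge G^\pm(S^+(\cdot,y'),S^-(\cdot,y');\bar x)\bigr).$$
By induction on $j$, in the least fixed point and for $y\in Y_j$, the section $S^+(\cdot,y)$ is $G^j(X)$ and $S^-(\cdot,y)$ is its complement. Reading these off at the last class, or returning $X$ if $n=0$, gives a dual definition of $G^{|C|}$.

Composition gives $G^{|C|+1}$. Applying this construction $k$ times, each time to the preceding result, gives $G^{(|C|+1)^k}$.

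For Same, consider the first-order operator that adds to a set the least class of $C'$ not contained in it, if there is one. Its $|C|$-th iterate from $\emptyset$ contains the field of $C'$ exactly when $|C|\ge|C'|$. □

**Proof of Lemma 3.2.** Let $F_{\bar x}(X)$ be $X$ if $\bar x\in F(X)$, and $F(X)$ otherwise. Then $F_{\bar x}^n(\emptyset)=R^{\min(n,\,s(\bar x)-1)}$, and this is a fixed point of $F_{\bar x}$ exactly when $n\ge s(\bar x)-1$. Let $Z$ be this relation for $n=(|C|+1)^k$. It is dual-definable by Lemma 3.1. Let Lt state that $F_{\bar x}(Z)=Z$ and $\bar u\in Z$. Let Ge state that $F_{\bar x}(Z)=Z$ and $\bar u\notin Z$. □

**Proof of Lemma 3.3.** The number $\ell_i(\bar x)$ is the rank of $s(\bar x)$ among the stages occurring in its $\sim_i$-class. Hence
$$\bar u\sim_i\bar x\ \text{ and }\ \ell_i(\bar u)=\ell_i(\bar x)\quad\text{imply}\quad s(\bar u)=s(\bar x).\tag{1}$$
In part 1, if $i=k$ then $\bar u=\bar x$. If $i<k$, then $\bar u\sim_{i+1}\bar x$ and $\ell_{i+1}(\bar u)=\ell_{i+1}(\bar x)$, so (1) applies.

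For part 2, (1) with $i=1$ shows that the address determines the stage. The stages $1,\dots,t$ all occur, so their tuples have at least $t$ addresses. If $B$ is the largest entry of these addresses, then $t\le(B+1)^k$. □

**Lemma A.1.** *The query $s(\bar u)<s(\bar x)$ is dual-definable.*

*Proof.* Introduce $(k+1)$-ary relation variables $D_i^+,D_i^-$ for $1\le i\le k$. For $i=k,\dots,1$, define formulas $e_i^\pm$ and $c_i^\pm$, intended for $\sim_i$, $C_i(\bar x)$ and their complements:
$$\begin{aligned}
e_i^+(\bar u,\bar x)&:=\bigwedge_{j<i}u_j=x_j\ \wedge\ \bigwedge_{j>i}\mathrm{Same}^+(c_j(\bar u),c_j(\bar x)),\\
e_i^-(\bar u,\bar x)&:=\bigvee_{j<i}u_j\ne x_j\ \vee\ \bigvee_{j>i}\mathrm{Same}^-(c_j(\bar u),c_j(\bar x)),\\
c_i^+(\bar x;y,z)&:=D_i^+(\bar x,z)\wedge\exists\bar u\,\bigl(e_i^+(\bar u,\bar x)\wedge u_i=y\wedge D_i^-(\bar u,z)\bigr),\\
c_i^-(\bar x;y,z)&:=D_i^-(\bar x,y)\vee D_i^-(\bar x,z)\vee\exists\bar u\,\bigl(e_i^+(\bar u,\bar x)\wedge u_i=y\wedge D_i^+(\bar u,z)\bigr).
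\end{aligned}$$
Here $c_j(\bar x)$ is the pair $c_j^\pm(\bar x;\cdot,\cdot)$. Next put
$$\mathit{lt}(\bar u,\bar x):=\mathrm{Lt}^+(\emptyset;\bar u,\bar x)\vee\bigvee_i\exists\bar z\ \mathrm{Lt}^+(c_i(\bar z);\bar u,\bar x),$$
where $\emptyset$ stands for the pair (false, true). Define $\mathit{ge}$ in the same way from $\mathrm{Ge}^+$. Consider the system
$$\begin{aligned}
D_i^+(\bar x,y)&\leftarrow\exists\bar u\,\bigl(\mathit{lt}(\bar u,\bar x)\wedge e_i^+(\bar u,\bar x)\wedge u_i=y\bigr),\\
D_i^-(\bar x,y)&\leftarrow\forall\bar u\,\bigl(\mathit{ge}(\bar u,\bar x)\vee e_i^-(\bar u,\bar x)\vee u_i\ne y\bigr).
\end{aligned}$$
All these formulas belong to $\mathrm{posLFP}^{k+1}$. Call a pair of formulas *exact* at given arguments if both have their intended values there.

*Soundness.* Interpret $D_i^+$ as $D_i$ and $D_i^-$ as its complement. By downward induction on $i$, the pairs $e_i^\pm$ and $c_i^\pm$ are exact. For $e_i^\pm$ this follows from $|C_j(\bar x)|=\ell_j(\bar x)$. For $c_i^\pm$, write $\tau=\tau_{i,\bar x}$. A tuple $\bar u\sim_i\bar x$ with $u_i=y$ has stage $\tau(y)$, so $D_i(\bar u,z)$ means $\tau(z)<\tau(y)$. Thus $c_i^+$ states $\tau(y)\le\tau(z)<s(\bar x)$, and $c_i^-$ states its negation.

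By Lemma 3.2, $\mathit{lt}$ and $\mathit{ge}$ imply the corresponding comparisons of stages. So each rule body implies its head, and the least fixed point is contained in this interpretation. By monotonicity, none of the formulas above makes a false assertion at the least fixed point.

*Completeness.* We now work at the least fixed point. Call $\bar x$ *$i$-complete* if $D_j^\pm(\bar x,\cdot)$ is exact for all $j\ge i$. Every tuple is $(k+1)$-complete. We first observe:

(∗) If all tuples of stage at most $t$ are $i$-complete, then on such tuples $c_j^\pm$ is exact for $j\ge i$, and $e_j^\pm$ is exact for $j\ge\max(i-1,1)$.

This follows by downward induction on $j$. The pair $e_j^\pm$ uses only the pairs $c_{j'}^\pm$ with $j'>j$. In $c_j^\pm(\bar x;y,z)$, a witness $\bar u$ is needed only when $\tau_{j,\bar x}(y)<s(\bar x)$, and it then has smaller stage than $\bar x$.

We show by induction on $t\le T+1$ that all tuples of stage at most $t$ are 1-complete. Assume this for $t-1$. If $t>1$, Lemma 3.3 and (∗) give an exact pair $c_i(\bar z)$ with $(\ell_i(\bar z)+1)^k\ge t-1$. If $t=1$, the empty clock suffices. By Lemma 3.2, $\mathit{lt}(\bar u,\bar x)$ and $\mathit{ge}(\bar u,\bar x)$ are therefore exact for every $\bar u$ and every $\bar x$ of stage $t$.

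Now proceed downwards on $i$. Suppose the tuples of stage at most $t$ are $(i+1)$-complete, so that $e_i^\pm$ is exact on them. Let $s(\bar x)=t$.

- If $D_i(\bar x,y)$ holds, a witness of smaller stage satisfies the first rule.
- If it fails, every $\bar u$ satisfies the disjunction in the second rule. Those of stage at least $t$ satisfy $\mathit{ge}$, and the others satisfy $e_i^-$ or $u_i\ne y$.

Thus $\bar x$ is $i$-complete, which finishes both inductions.

We have also shown that $\mathit{lt}$ and $\mathit{ge}$ are exact everywhere at the least fixed point. By Bekić's principle they give the required dual definition. □

**Proof of Theorem 3.4.** We show by induction that every formula is dual-definable, regarding its free variables as inputs. The first-order cases were treated in Section 2.2. For $[\mathrm{ifp}_{X,\bar x}\,\psi]$, let $F(X)=X\cup\psi(X)$. Then
$$\bar x\in R^T\iff\bar x\in F(\{\bar u:s(\bar u)<s(\bar x)\}),$$
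and the right side is dual-definable by Lemma A.1 and substitution.

A simultaneous induction on $h$ relations is an induction on $k$-tuples carrying a tag from $\{1,\dots,h\}$. A relation on tagged tuples is a list of $h$ relations, and quantification over tags is a finite disjunction or conjunction. Require equal tags in the definitions of $\sim_i$ and $e_i^\pm$. The tag and the address then determine the stage. The preceding proofs apply with $h(|C|+1)^k$ in place of $(|C|+1)^k$, and likewise in Lemma 3.3. This number of iterations is obtained by $h$-fold composition. □

### A.2 Proofs for Section 4

**Proof of Lemma 4.1.** Put $n$ elements in each row. Choose the label of each vertex uniformly among those of its row, and decide each unforced edge by a fair coin, all independently.

Fix a set $B$ of fewer than $m$ elements, condition on the structure induced on $B$, and fix a one-element extension. Each element outside $B$ in the required row realizes it with probability at least some $\delta>0$ independent of $n$. These events are independent, because they involve disjoint sets of choices. So saturation fails with probability $O(n^m)(1-\delta)^{n-m}$, which is below 1 for large $n$. □

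**Proof of Lemma 4.2.** By saturation every $K_t$ is nonempty. If $\lambda(v)\ne t+1$, saturation also gives a vertex $u$ disjoint from $v$, with label $t$ and with no edge $(u,v)$. Hence $\forall\bar u\,(K_t(\bar u)\to E(\bar u,\bar v))$ defines $K_{t+1}$ for $t<T$, and $\emptyset$ for $t=T$.

Let $\nu(\bar v):=\forall\bar u\,(X(\bar u)\wedge\neg Y(\bar u)\to E(\bar u,\bar v))$, and consider the inflationary system
$$X(\bar x)\leftarrow I(\bar x)\vee\bigl((\exists\bar u\,X(\bar u))\wedge\nu(\bar x)\bigr),\qquad Y(\bar x)\leftarrow X(\bar x)\wedge\exists\bar v\,\nu(\bar v).$$
After $t$ steps, for $1\le t\le T$, we have $X=K_1\cup\dots\cup K_t$ and $Y=K_1\cup\dots\cup K_{t-1}$. The induction stops after $T$ steps, with $X\setminus Y=K_T$. □

For Theorem 4.3, fix an $\mathrm{LFP}^k$ formula $\varphi_0(\bar z)$ over $I,E$, with $|\bar z|=k$. We construct a structure in which it does not define $K_T$. Write $\varphi_0$ in negation normal form, using least and greatest fixed points, so that all relation variables occur positively. Rename bound variables apart.

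Let $m\ge2k$ bound the number of first-order variables, and let $d_0$ be the nesting depth of quantifiers and operators. Put $L=d_0m+1$ and $N=2^{m+1}+1$.

The *pattern* of a tuple records its equalities, the rows of its entries, and the edges between the vertices it contains. It does not record labels. Let $\theta$ bound the number of patterns of tuples of length at most $m$. By Ramsey's theorem, choose $r$ such that every colouring of the pairs from $\{0,\dots,r\}$ with $2L\cdot2^{\theta d_0}$ colours has a homogeneous set of size $N+2$. None of these numbers depends on the word.

**Definition A.1 (Block).** Every nonempty interval of labels is a *0-block*. An interval $(a,b]$ is a *$(d+1)$-block* if, for every set $P$ of at most $m$ rows, there are $a\le b_0<\dots<b_r<b$ such that each $(b_i,b_{i+1}]$ is a $d$-block and no label in $(b_0,b_r]$ has its row in $P$. □

Over any set $S$ of more than $dm$ rows, some word forms a $d$-block. For $d=0$ take one letter. For $d+1$, concatenate, for each $P$, $r$ copies of a $d$-block over $S\setminus P$, and append one letter.

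Let our word consist of one letter, a $d_0$-block $(1,b^*]$, and then $N$ occurrences of each row. Fix an $m$-saturated labelled structure for this word.

**Definition A.2 (Link).** A *link* is a reflexive binary relation $\rho$ on labels that relates only labels of the same row. The *forward* and *backward sections* of $t$ are $\{t':t\,\rho\,t'\}$ and $\{t':t'\,\rho\,t\}$. The link has *index at most $M$* if it has at most $M$ distinct sections in each direction. It is *rich on $(a,b]$* if both sections of every label above $a$ contain at least $N$ labels above $b$.

Write $\bar p\sqsubseteq_{c,\rho}\bar q$ if the tuples have the same pattern and the labels $t,t'$ of any two corresponding vertices satisfy
$$t=t',\qquad\text{or}\qquad t,t'>c\ \text{ and }\ t\,\rho\,t'.$$
A pair of relations $(R,S)$ is *$(c,\rho)$-preserved over $\bar p,\bar q$* if $\bar p\bar x\sqsubseteq_{c,\rho}\bar q\bar y$ and $\bar x\in R$ imply $\bar y\in S$. □

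The relation $\sqsubseteq_{c,\rho}$ passes to subtuples, and it shrinks when $c$ increases or $\rho$ shrinks. Hence preservation persists when we increase $c$, shrink $\rho$, or extend $\bar p,\bar q$.

**Lemma A.2.** *Let $\varphi$ be a subformula of $\varphi_0$ of depth at most $d\le d_0$. Assume that:*

- *$(a,b]$ is a $d$-block with $a\ge1$;*
- *$\rho$ is a link of index at most $L\cdot2^{\theta(d_0-d)}$ that is rich on $(a,b]$;*
- *$\bar p,\bar q$ assign the first-order variables in scope at $\varphi$, and $\bar p\sqsubseteq_{b,\rho}\bar q$;*
- *each free relation variable of $\varphi$ is given a pair $(R,S)$ that is $(a,\rho)$-preserved over $\bar p,\bar q$.*

*If $\varphi$ holds under $\bar p$ and the relations $R$, then it holds under $\bar q$ and the relations $S$.*

*Proof.* We use induction on $\varphi$. Literals in equality and $E$ depend only on the pattern. Literals in $I$ are preserved because $b\ge1$. Relation variables are covered by the last assumption. Conjunction and disjunction are immediate.

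*Quantifiers.* Take the $(d-1)$-block $(b_0,b_1]$ given by Definition A.1 for $P=\emptyset$. The link is rich on it. For an existential quantifier, it suffices to find, for each element $e$, an element $e'$ with $\bar pe\sqsubseteq_{b_1,\rho}\bar qe'$. This is clear if $e$ occurs in $\bar p$.

Otherwise, describe an extension of $\bar q$ by copying the pattern of $\bar pe$ and labelling the new vertices as follows. A label $t\le b_1$ is kept. The labels $t>b_1$ are replaced, one at a time, by labels $t'>b$ with $t\,\rho\,t'$. Each $t'$ is chosen not to be consecutive with any old, kept or previously chosen label of the extension. At most $2^{m+1}<N$ values are excluded, so richness permits this.

We check that the extension contains all forced edges. A replaced label forces none. If a kept label is consecutive with another label, then that label is at most $b_1+1\le b$. It is therefore kept or old, and has the same value in $\bar pe$. So the required edge was copied. Saturation now supplies $e'$.

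For a universal quantifier, exchange the sides and use backward sections.

*Fixed points.* Let $\varphi$ apply a least or greatest fixed point of $\psi(X,\bar x)$ to variables in scope. Let $P$ be the set of rows of $\bar p$, which is also that of $\bar q$. Take $b_0<\dots<b_r$ from Definition A.1 for this $P$.

Let $R^n,S^n$ be the approximations of the fixed point on the two sides. Both sequences increase, or both decrease. Call $n$ *$j$-good* if $(R^n,S^n)$ is $(b_j,\rho)$-preserved over $\bar p,\bar q$. If, for some $j$, every $n$ is $j$-good, then the fixed points are preserved and the conclusion follows.

Suppose this fails for every $j$. Since $0$ is $j$-good, there is a least $n_j$ such that $n_j+1$ is not $j$-good, and $n_j$ itself is $j$-good. Since $j$-good implies $(j+1)$-good, we have $n_0\le\dots\le n_r$. We derive a contradiction.

Call a tuple of the arity of $X$ *free* if it enumerates a vertex whose row is outside $P$. As $X$ has arity at most $k$, there are two cases:

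- If $\bar x$ is free, the vertices in $\bar p\bar x$ are those in $\bar p$ and the vertex $\bar x$ itself.
- If $\bar x$ is not free, every vertex in $\bar p\bar x$ has its row in $P$.

This is the only use of the bound on arity. For each pattern $\pi$, define
$$\begin{aligned}
\mathrm{In}^j_\pi&=\{\lambda(\bar x):\bar x\text{ is free},\ \bar x\in R^{n_j},\ \bar p\bar x\text{ has pattern }\pi\},\\
\mathrm{Out}^j_\pi&=\{\lambda(\bar y):\bar y\text{ is free},\ \bar y\notin S^{n_j},\ \bar q\bar y\text{ has pattern }\pi\},
\end{aligned}$$
and let
$$\rho_j=\rho\setminus\bigcup_\pi\bigl(\mathrm{In}^j_\pi\times\mathrm{Out}^j_\pi\bigr).$$

**(i)** *$\rho_j$ is a link, and it agrees with $\rho$ on pairs of labels above $b_j$.*

Suppose a removed pair $(t,t')$ had $t=t'$ or $t,t'>b_j$. Its witnesses would satisfy $\bar p\bar x\sqsubseteq_{b_j,\rho}\bar q\bar y$, $\bar x\in R^{n_j}$ and $\bar y\notin S^{n_j}$. This contradicts the $j$-goodness of $n_j$.

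**(ii)** *$(R^{n_j},S^{n_j})$ is $(b_0,\rho_j)$-preserved over $\bar p,\bar q$.*

Suppose $\bar p\bar x\sqsubseteq_{b_0,\rho_j}\bar q\bar y$, $\bar x\in R^{n_j}$ and $\bar y\notin S^{n_j}$. If $\bar x$ is free, so is $\bar y$, and their pair of labels both belongs to $\rho_j$ and was removed from it. If $\bar x$ is not free, no label in either tuple lies in $(b_0,b_r]$. Then $\bar p\bar x\sqsubseteq_{b_j,\rho}\bar q\bar y$, again contradicting goodness.

**(iii)** *The sections of the links $\rho_j$ have boundedly many descriptions.*

A *name* $\kappa$ consists of a direction, a section $U$ of $\rho$ in that direction, and a set $\gamma$ of patterns. Put
$$Z^j_\kappa=U\setminus\bigcup_{\pi\in\gamma}\mathrm{Out}^j_\pi\quad\text{(forward)},\qquad Z^j_\kappa=U\setminus\bigcup_{\pi\in\gamma}\mathrm{In}^j_\pi\quad\text{(backward)}.$$
Every section of $\rho_j$ is some $Z^j_\kappa$. Hence $\rho_j$ has index at most $L\cdot2^{\theta(d_0-d+1)}$. There are at most $2L\cdot2^{\theta d_0}$ names, since $d\ge1$. For fixed $\kappa$, the sets $Z^0_\kappa,\dots,Z^r_\kappa$ form a chain under inclusion, because the approximations are monotone.

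**(iv)** *For $i<j$, the link $\rho_j$ is not rich on $(b_i,b_{i+1}]$.*

Since $n_j+1$ is not $j$-good, there are tuples with $\bar p\bar x\sqsubseteq_{b_j,\rho}\bar q\bar y$, $\bar x\in R^{n_j+1}$ and $\bar y\notin S^{n_j+1}$. By (i), $\bar p\bar x\sqsubseteq_{b_{i+1},\rho_j}\bar q\bar y$.

If $\rho_j$ were rich on this block, the induction hypothesis would apply to $\psi$, with $X$ interpreted by $(R^{n_j},S^{n_j})$. The index bound is (iii), preservation for $X$ follows from (ii), and preservation for the other relation variables persists. We would obtain $\bar y\in S^{n_j+1}$, a contradiction.

**(v)** *The final contradiction.*

By (iv), for each $i<j$ some label $t>b_i$ has a section $Z^j_\kappa$ with fewer than $N$ labels above $b_{i+1}$. We have $t\le b_j$, since otherwise (i) and the richness of $\rho$ would supply $N$ such labels. Also $t\in Z^j_\kappa$, by reflexivity. Colour the pair $(i,j)$ with $\kappa$. Thus
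$$Z^j_\kappa\text{ meets }(b_i,b_j]\text{ and has fewer than }N\text{ labels above }b_{i+1}.\tag{2}$$

Take a homogeneous set $i_0<i_1<\dots<i_{N+1}$, of colour $\kappa$. For $h=1,\dots,N$, the set $Z^{i_{h+1}}_\kappa$ meets $(b_{i_h},b_{i_{h+1}}]$. These $N$ intervals are disjoint, and the sets form a chain. The largest of them, say $Z^{i_g}_\kappa$, therefore contains $N$ labels above $b_{i_1}\ge b_{i_0+1}$. This contradicts (2) for the pair $(i_0,i_g)$. □

**Proof of Theorem 4.3.** Let $\rho$ relate all labels of the same row. It has index $L$ and is rich on $(1,b^*]$. Choose $\bar p\in K_T$ and $\bar q\in K_t$, where $b^*<t<T$ and $w_t=w_T$. Then $\bar p\sqsubseteq_{b^*,\rho}\bar q$. By Lemma A.2, $\varphi_0(\bar p)$ implies $\varphi_0(\bar q)$. So no $\mathrm{LFP}^k$ formula is equivalent to the formula of Lemma 4.2.

It remains to obtain a sentence without simultaneous induction. Replace $A$ by $A\times\{0,1\}$. Add a predicate for $A\times\{0\}$ and the relation pairing $(a,0)$ with $(a,1)$. Place $I$, $E$ and a one-tuple relation $M=\{\bar z\}$ on the first copy. A single $k$-ary inflationary relation can store $X$ on the first copy and $Y$ on the second. So an $\mathrm{IFP}^k$ sentence of the stated form expresses that the marked tuple is in $X\setminus Y$.

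An equivalent $\mathrm{LFP}^k$ sentence could be translated back to $A$. Split each element quantifier according to the copy, split each $j$-ary operator into a system of $2^j$ relations of arity $j$, and replace $M(\bar x)$ by equality with $\bar z$. Bekić's principle would then give an $\mathrm{LFP}^k$ formula defining $K_T$, which is impossible. □

**Proof of Theorem 4.4.** Use two rows and the word consisting of $n_1\ge1$ ones followed by $n_2\ge1$ twos. In place of $I,E$, provide the following relations on enumerations of vertices:

- Start, for the first label of either row;
- $\mathrm{End}_i$, for the last label of row $i$;
- Succ, for consecutive labels within a row.

Consider the inflationary induction
$$X(\bar x)\leftarrow\mathrm{Start}(\bar x)\vee\Bigl(\exists\bar u\,\bigl(X(\bar u)\wedge\mathrm{Succ}(\bar u,\bar x)\bigr)\wedge\neg\exists\bar u\,\bigl(X(\bar u)\wedge(\mathrm{End}_1(\bar u)\vee\mathrm{End}_2(\bar u))\bigr)\Bigr).$$
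When every label occurs, it advances through both rows at equal speed until one ends. Its limit meets both $\mathrm{End}_1$ and $\mathrm{End}_2$ exactly when $n_1=n_2$.

Suppose a parameter-free $\mathrm{LFP}^{2k-1}$ sentence $\varphi$ expresses this. Let $m\ge2k$ bound its number of variables, and evaluate it in $m$-saturated structures.

The *shape* of a tuple records its equalities and rows. Its *profile* records its shape and the labels of its vertices. By saturation, a tuple of length below $m$ can be extended by one element to any compatible shape, with arbitrary labels of the appropriate row on the new vertices.

It follows, by induction on formulas and on stages, that truth depends only on profiles whenever the free relation variables are unions of profile classes. Because operators have no parameters, their stages and fixed points are again such unions.

A tuple of length at most $2k-1$ cannot contain vertices from both rows. A union of profile classes of this arity is therefore described by giving, for each shape, one relation on the labels of a single row. Shapes without vertices give nullary relations, which we assign to the first row.

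We can now translate $\varphi$ into a second-order sentence about two disjoint successor structures of sizes $n_1$ and $n_2$, regarded as two sorts. An element quantifier becomes a finite Boolean combination, over shapes, of quantifiers over labels. Membership in a least fixed point becomes membership in every union of profile classes closed under its operator. The translation does not depend on $n_1,n_2$, and each of its atoms and relation variables involves only one sort.

Every such formula is equivalent to a finite disjunction of formulas $\alpha\wedge\beta$, where $\alpha$ concerns only the first sort and $\beta$ only the second. Indeed, this form is preserved by Boolean operations, and an existential quantifier of either order can be moved into the conjunct of its own sort.

The pairs $(n_1,n_2)$ accepted by $\varphi$ thus form a finite union of Cartesian products. One of these products contains $(n,n)$ and $(n',n')$ with $n\ne n'$, and hence contains $(n,n')$. This is a contradiction. □

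## References

Alferes, J. J., Pereira, L. M., and Swift, T. 2004. Abduction in well-founded semantics and generalized stable models via tabled dual programs. *Theory and Practice of Logic Programming* 4, 383–428.

Bekić, H. 1984. Definable operations in general algebras, and the theory of automata and flowcharts. In *Programming Languages and Their Definition*, LNCS 177, 30–55.

Chandra, A. and Harel, D. 1982. Structure and complexity of relational queries. *Journal of Computer and System Sciences* 25, 99–128.

Dawar, A., Grädel, E., and Kreutzer, S. 2004. Inflationary fixed points in modal logic. *ACM Transactions on Computational Logic* 5, 282–315.

Dublish, P. and Maheshwari, S. N. 1989. Expressibility of bounded-arity fixed-point query hierarchies. In *Proceedings of PODS 1989*.

Fagin, R. 1976. Probabilities on finite models. *Journal of Symbolic Logic* 41, 50–58.

Feferman, S. and Vaught, R. L. 1959. The first order properties of products of algebraic systems. *Fundamenta Mathematicae* 47, 57–103.

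Grohe, M. 1996. Arity hierarchies. *Annals of Pure and Applied Logic* 82, 103–163.

Gurevich, Y. and Shelah, S. 1986. Fixed-point extensions of first-order logic. *Annals of Pure and Applied Logic* 32, 265–280.

Immerman, N. 1986. Relational queries computable in polynomial time. *Information and Control* 68, 86–104.

Kreutzer, S. 2004. Expressive equivalence of least and inflationary fixed-point logic. *Annals of Pure and Applied Logic* 130, 61–78.

Kubierschky, M. 2000. Yet another hierarchy theorem. *Journal of Symbolic Logic* 65, 627–640.

Libkin, L. 2004. *Elements of Finite Model Theory*. Springer.

Moschovakis, Y. N. 1974. *Elementary Induction on Abstract Structures*. North-Holland.

Van Gelder, A. 1993. The alternating fixpoint of logic programs with negation. *Journal of Computer and System Sciences* 47, 185–221.
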